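\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\hhat}{\hat h}
\newcommand{\eps}{\varepsilon}
\newcommand{\sz}{\operatorname{size}}

\title{Simultaneously preperiodic points in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and DeMarco proved that if $a^d\neq b^d$, then only finitely many $c\in\CC$ make both $a$ and $b$ preperiodic for $z^d+c$, and Fu bounded the number of such $c$ in terms of $d$. We determine the optimal bound for every sufficiently large $d$. It is $3$, $4$, $6$ or $8$, according to explicit congruence conditions on $d$. It follows that a single constant serves for all $a$, $b$ and $d$. An example with $d=2$ shows that this constant is at least $9$. We also show that two distinct polynomials $z^d+c$ of large degree share at most $8d$ preperiodic points in $\CC$, which is sharp for infinitely many $d$. The main arithmetic ingredient is a bounded height theorem, uniform in $d$, for linear relations among $d$-th roots.
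\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}

Let $d\ge2$ be an integer and write $f_c(z)=z^d+c$. A point is \emph{preperiodic} for $f_c$ when it has only finitely many images under the iterates of $f_c$. For $a,b\in\CC$, put
\[
S_{a,b}=\{c\in\CC : a \text{ and } b \text{ are both preperiodic for } f_c\}.
\]
Baker and DeMarco \cite[Theorem 1.1]{BD} proved that $S_{a,b}$ is finite exactly when $a^d\ne b^d$. Fu \cite[Theorem 1.1]{Fu} then proved that
\[
N(d):=\sup\{|S_{a,b}| : a,b\in\CC,\ a^d\neq b^d\}
\]
is finite for each $d\ge2$. Our main result computes $N(d)$ for all but finitely many $d$.

\begin{theorem}\label{Main}
There is an absolute constant $d_0$ such that for all $d\ge d_0$,
\[
N(d)=\begin{cases}
4\gcd(2,d) & \text{if $d$ is divisible by $8$, $9$, $12$ or $30$,}\\
           & \text{or if $d\equiv1 \pmod 6$,}\\
3\gcd(2,d) & \text{otherwise.}
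\end{cases}
\]
In particular, $|S_{a,b}|\le 8$ whenever $d\ge d_0$ and $a^d\ne b^d$.
\end{theorem}

The lower bounds come from explicit examples (\S\ref{Examples}), and most of the paper is devoted to the upper bounds. Using Fu's theorem for the finitely many $d<d_0$, we obtain:

\begin{corollary}\label{Absolute}
There is an absolute constant $C$ such that $|S_{a,b}|\le C$ for all $d\ge2$ and all $a,b\in\CC$ with $a^d\neq b^d$.
\end{corollary}

One would like to take $C=8$, but this is false: for $d=2$, the set $S_{1/4,\,3/4}$ has at least nine elements (\S\ref{Quadratic}). So the restriction on $d$ in Theorem~\ref{Main} cannot be removed. We have not computed $d_0$. We do not determine $N(d)$ for $d<d_0$, nor the best value of $C$.

\medskip

For large $d$, the bound $4\gcd(2,d)$ continues to hold for parameters of small height. It drops to $\gcd(2,d)$ unless $a$ and $b$ are algebraic numbers of absolutely bounded height. Both statements are proved in \S\ref{HeightBounds}. The same argument applies in the dynamical plane.

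\begin{theorem}\label{Dynamical}
For all sufficiently large $d$ and all complex numbers $c_1\ne c_2$, at most $4\gcd(2,d)\,d$ points of $\CC$ are preperiodic for both $z^d+c_1$ and $z^d+c_2$. This bound is attained for every sufficiently large $d$ divisible by $8$, $9$, $12$ or $30$.
\end{theorem}

\subsection{Motivation and historical background}

The theorem of Baker and DeMarco answered a question of Zannier, modeled on the work of Masser and Zannier on torsion points in families of elliptic curves. It has been extended to many other one-parameter families; see \cite{GHT,FG}. Its proof uses equidistribution and gives no count of $S_{a,b}$.

For $d=2$, Fili \cite{Fili} obtained effective information on $S_{0,1}$. Buff \cite{Buff} proved the conjecture of \cite{BD} that $S_{0,1}=\{0,-1,-2\}$, and Huguin \cite{Huguin} determined $S_{a,b}$ for all integers $a,b$. DeMarco, Krieger and Ye \cite{DKY} bounded the number of common preperiodic points of $z^2+c_1$ and $z^2+c_2$ uniformly. Their conjecture for general rational maps of given degree has recently been resolved; see \cite{GY,JY}. Fu's theorem, which is the closest predecessor of Theorem~\ref{Main}, adapts the method of \cite{DKY}. It rests on estimates for an energy pairing, and these deteriorate as $d$ grows.

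Large degree has been exploited by Doyle and Hindes \cite{DH1,DH2}, who classify the preperiodic points of $z^d+c$ in a given number field, assuming either the $abc$-conjecture or an integrality condition on $c$. Like them, we start from the fact that $u^d-v^d$ is unusually small when $u$ and $v$ are preperiodic for $f_c$. In our problem the field of definition is unrestricted. We handle this with the method of Amoroso, Masser and Zannier \cite{AMZ}, which we carry over from curves to a surface.

\subsection{Brief overview of the proof of Theorem~\ref{Main}}

We may assume that $a$ and $b$ are algebraic. Put $A=a^d$ and $\Delta=a^d-b^d$. Each $c\in S_{a,b}$ gives a solution $(x,y)=(f_c(a),f_c(b))$ of
\begin{equation}\label{Line}
x-y=\Delta
\end{equation}
for which $x^d-A$ and $y^d-A$ have height $O(1+h(A)/d)$. We count such solutions.

\medskip\noindent
{\bf Case 1:} $h(a)$ is large. Two solutions give a linear relation among four numbers whose $d$-th powers differ from $A$ by numbers of small height. Siegel's lemma and a Wronskian argument show that the relation must be degenerate. This leaves at most two solutions.

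\medskip\noindent
{\bf Case 2:} $h(a)$ is bounded. At a well-chosen complex embedding, all the numbers $x$ and $y$ lie close to two circles centered at $0$, while distinct solutions stay apart. Equation \eqref{Line} has at most $8$ solutions on two such circles. When there are nearly that many, we show that, apart from one degenerate configuration, they lie on two regular $d$-gons. This leads to a trigonometric equation in rational angles, whose solutions produce the divisors $8$, $9$, $12$ and $30$. The degenerate configuration accounts for $d\equiv1\pmod 6$.

\section{Diophantine background}

We regard $\Qbar$ as a subfield of $\CC$, and write $\mu_n$ for the group of $n$-th roots of unity.

\subsection{Heights}

Let $h$ be the absolute logarithmic Weil height. We use its standard properties \cite[Chapter 1]{BG} freely. In particular, a root of a nonzero polynomial has height at most $\log2$ plus the projective height of the coefficient vector. If $\beta\neq0$ lies in a number field $K$, then
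\begin{equation}\label{Average}
\frac1{[K:\QQ]}\sum_{\sigma:K\to\CC}\bigl|\log|\sigma\beta|\bigr|\le 2h(\beta).
\end{equation}

For $c\in\Qbar$, let $\hhat_c=\lim d^{-n}h\circ f_c^{n}$ be the canonical height of $f_c$. It satisfies $\hhat_c\circ f_c=d\,\hhat_c$ and vanishes at preperiodic points. Since $|h(f_c(z))-dh(z)|\le h(c)+\log2$, we have
\begin{equation}\label{Canonical}
|\hhat_c-h|\le\eta_c:=\frac{h(c)+\log 2}{d-1}.
\end{equation}
For $A\in\Qbar$ and $\eps>0$, define
\[
\Ucal_\eps(A)=\{u\in\Qbar : h(u^d-A)\le\eps\,(d+h(A))\}.
\]

\begin{lemma}\label{Orbit}
Let $d\ge5$, $0\le\eps\le1$ and $a,c,u\in\Qbar$. Put $A=a^d$ and $H=1+h(a)$. If $\hhat_c(f_c(a))$ and $\hhat_c(u)$ are both at most $\eps H$, then
\[
h(u^d-A)\le(\eps d+6)H,
\]
that is, $u\in\Ucal_{\eps+6/d}(A)$.
\end{lemma}

\begin{proof}
Since $c=f_c(a)-a^d$, inequality \eqref{Canonical} gives
\[
(d-1)\eta_c\le H+\eta_c+dh(a)+2\log2 .
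\]
Thus $(d-2)\eta_c\le(d+1)H$, and so $\eta_c\le2H$. Now $u^d-A=f_c(u)-f_c(a)$ has height at most $(\eps dH+\eta_c)+(H+\eta_c)+\log 2\le(\eps d+6)H$.
\end{proof}

For nonzero $G\in\ZZ[X,Y]$, let $\|G\|$ be the sum of the absolute values of the coefficients, and put $\sz G=\deg G+\log\|G\|$. The Mahler measure $M(G)\geq 1$ is multiplicative and satisfies $M(G)\le\|G\|\le4^{\deg G}M(G)$. Hence
\begin{equation}\label{Factor}
G_1^{\,e}\mid G \text{ in } \ZZ[X,Y]\quad\Longrightarrow\quad e\cdot\sz G_1\le3\sz G .
\end{equation}
Similarly, if a nonzero $R\in\ZZ[X]$ vanishes to order at least $e$ at $X_0$, then
\begin{equation}\label{Root}
e\,h(X_0)\le\log\|R\|.
\end{equation}
We write $\partial_\bfi=\partial_X^{i_1}\partial_Y^{i_2}/(i_1!\,i_2!)$ and $|\bfi|=i_1+i_2$. These operators preserve $\ZZ[X,Y]$, and $\|\partial_\bfi G\|\le2^{\deg G}\|G\|$.

\subsection{Three known results}

The first is a special case of the theorem of Amoroso, Masser and Zannier (\cite{AMZ}, Theorem 1.4 in the arXiv numbering), applied to the functions $1,X,Y$ on the normalization of a curve. Their hypothesis on vanishing subsums is automatic for three nonzero terms.

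\begin{theorem}\label{AMZ}
For each irreducible plane curve $\Ycal$ over $\Qbar$ there is a constant $C$ with the following property. Suppose that $d\ge C$, that $(X_0,Y_0)\in\Ycal(\Qbar)$ has nonzero coordinates, and that $\alpha_0+\alpha_1X_0^d+\alpha_2Y_0^d=0$ with $\alpha_j\in\Qbar^\times$. Then
\[
h(1:X_0:Y_0)\le C\bigl(1+h(\alpha_0:\alpha_1:\alpha_2)/d\bigr).
\]
\end{theorem}

The second is the finiteness theorem for unit equations \cite[Theorem 5.2.1]{BG}. For fixed $\alpha,\beta\in\Qbar^\times$, the equation $\alpha u+\beta v=1$ has only finitely many solutions $u,v$ in a given finitely generated subgroup of $\Qbar^\times$.

The third is Crosby's theorem \cite{Crosby}. It also follows from the list of short vanishing sums of roots of unity in \cite{CJ}.

\begin{theorem}\label{Crosby}
If $P,Q,R\in\QQ\pi$ and $\cos P+\cos Q+\cos R=0$, then one of the following holds:
\begin{enumerate}
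\item one of the three cosines is $0$;
\item for a suitable choice of signs, the pairwise differences of $\pm P,\pm Q,\pm R$ are all congruent to $\pm2\pi/3$ modulo $2\pi$;
\item up to order and a common sign, the cosines are $\cos\frac{\pi}3$, $\cos\frac{2\pi}5$, $\cos\frac{4\pi}5$.
\end{enumerate}
\end{theorem}

\section{Solutions of $x-y=\Delta$ in $\Ucal_\eps(A)$}

This section involves no dynamics. Its goal is Theorem~\ref{Count}, which bounds the number of solutions of \eqref{Line} in $\Ucal_\eps(A)$. If $(x,y)$ solves \eqref{Line}, then so does $(-y,-x)$, which we call the \emph{opposite} solution.

\subsection{A bounded height theorem}

\begin{theorem}\label{Bounded}
There is an absolute constant $C_0\geq1$ with the following property. Let $d\ge C_0$ and $1\le k\le3$. Suppose that $v_0,\dots,v_k\in\Qbar^\times$ satisfy
\[
v_0+\dots+v_k=0,\qquad v_j^d=t_j(A+s_j)\quad(0\le j\le k),
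\]
where $A,t_j,s_j\in\Qbar$ and the $s_j$ are distinct. Then $h(A)\le C_0\Lambda$, where
\[
\Lambda=d+\sum_j\bigl(h(t_j)+h(s_j)\bigr).
\]
\end{theorem}

The case $k=3$ requires the following lemma, an elementary relative of Faltings' product theorem.

\begin{lemma}\label{Multiplicity}
For each $K\ge1$ there are a constant $C$ and finitely many irreducible plane curves over $\Qbar$ with the following property. Let $e\ge1$, and let $G\in\ZZ[X,Y]$ be nonzero with $\sz G\le Ke$. If $G$ vanishes to order at least $e$ at $P=(X_0,Y_0)\in\Qbar^2$, then either $P$ lies on one of these curves or $h(X_0)\le C$.
\end{lemma}

\begin{proof}
Implied constants depend on $K$. Write $G=G_0G_1G_2$ in $\ZZ[X,Y]$. Here $G_0$ collects the irreducible factors lying in $\ZZ[X]$, and $G_1$ collects the other irreducible factors of multiplicity at least $e/4$. By \eqref{Factor}, the irreducible factors of $G_1$ have size at most $12K$, so they belong to a finite set. We are therefore done if $G_1(P)=0$. By \eqref{Root}, we are also done if $G_0$ vanishes to order at least $e/2$ at $X_0$. So assume that $G_2$ has order $e_1\ge e/2$ at $P$. Since $G_2(X_0,Y)$ is not identically zero, $n:=\deg_YG_2\ge e_1$.

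Each irreducible factor of $G_2$ involves $Y$ and has multiplicity less than $e/4$. It therefore fails to divide $\partial_{(0,j)}G_2$ for some $j\le e/4$. There are at most $Ke$ such factors, so we can choose integers $0\le n_j\le Ke$ for which none of them divides
\[
G_3=\sum_{0\le j\le e/4}n_j\,\partial_{(0,j)}G_2 .
\]
This polynomial has size $O(e)$ and order at least $e_2:=\lceil e/4\rceil$ at $P$. Note that $e_2\le e_1$.

Let $R\in\ZZ[X]$ be the Sylvester determinant of $G_2$ and $G_3$, viewed as polynomials of formal degree $n$ in $Y$. Then $R\neq0$ and $\log\|R\|=O(e^2)$. Moreover, $R$ has order at least $e_1e_2$ at $X_0$. We recall the standard argument. Translate $P$ to the origin. Multiply the row of $Y^iG_2$ by $X^{e_2-i}$ for $i<e_2$, and the row of $Y^iG_3$ by $X^{e_1-i}$ for $i<e_1$. The column of $Y^j$ is then divisible by $X^{e_1+e_2-j}$ for $j<e_1+e_2$, and
\[
\tbinom{e_1+e_2+1}2-\tbinom{e_1+1}2-\tbinom{e_2+1}2=e_1e_2 .
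\]
Since $e_1e_2\ge e^2/8$, inequality \eqref{Root} gives $h(X_0)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bounded}]
All implied constants are absolute, and $d$ is large. Put $X_0=v_1/v_0$. Since
\[
\frac{t_0}{t_1}X_0^d-1=\frac{s_1-s_0}{A+s_0}\ne0,
\]
we have $h(A)\le dh(X_0)+O(\Lambda)$. So it is enough to show that $h(X_0)=O(\Lambda/d)$. This is trivial for $k=1$.

For $k\ge2$, put $Y_0=v_2/v_0$ and $P=(X_0,Y_0)$. Then
\[
\frac{s_1-s_2}{t_0}+\frac{s_2-s_0}{t_1}X_0^d+\frac{s_0-s_1}{t_2}Y_0^d=0 .
\]
By Theorem~\ref{AMZ}, we are done as soon as $P$ lies on one of finitely many curves fixed in advance. For $k=2$, it lies on the line $1+X+Y=0$.

Now let $k=3$. Put $(\ell_0,\ell_1,\ell_2,\ell_3)=(1,X,Y,-1-X-Y)$, so that $\ell_j(P)=v_j/v_0$. Let $T=500$ and $D=\lfloor d/6\rfloor$. Let $\bfm$ run over the $M=\binom{T+3}3$ quadruples of nonnegative integers with sum $T$, and write $\ell^{d\bfm}=\prod_j\ell_j^{dm_j}$.

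\medskip\noindent
{\bf Step 1: an auxiliary identity.}
We look for $Q_\bfm\in\ZZ[X,Y]$ of degree at most $D$, not all zero, with $\sum Q_\bfm\ell^{d\bfm}=0$. This is a linear system with at least $Md^2/72$ unknowns and at most $d^2(T+1)^2/2$ equations. Its coefficients are integers of absolute value at most $3^{dT}$. Since $M\ge(T+1)^3/6$, there are at least twice as many unknowns as equations. Siegel's lemma \cite[Lemma 2.9.1]{BG} gives a solution in which the nonzero $Q_\bfm$ have size $O(d)$.

Among the nonzero polynomials $F_\bfm=Q_\bfm\ell^{d\bfm}$, choose a minimal linearly dependent family, indexed by a set $\Ncal$ with $n\geq2$ elements. By Cramer's rule, the relation among its members can be taken to have nonzero integer coefficients of absolute value $e^{O(d)}$. We absorb these into the $Q_\bfm$. Then
\begin{equation}\label{Identity}
\sum_{\bfm\in\Ncal}F_\bfm=0,\qquad \sz F_\bfm=O(d),
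\end{equation}
and any $n-1$ of these $F_\bfm$ are linearly independent.

\medskip\noindent
{\bf Step 2: differentiation.}
Let $L=\ell_1\ell_2\ell_3$. For $|\bfi|\le D$, Leibniz's rule and Gauss's lemma give
\[
L^{|\bfi|}\,\partial_\bfi F_\bfm=Q_{\bfm,\bfi}\,\ell^{d\bfm},\qquad Q_{\bfm,\bfi}\in\ZZ[X,Y].
\]
Here $\deg Q_{\bfm,\bfi}\le D+2|\bfi|\le d/2$. By \eqref{Factor}, each nonzero $Q_{\bfm,\bfi}$ has size $O(d)$. Applying $L^{|\bfi|}\partial_\bfi$ to \eqref{Identity} and evaluating at $P$, we see that $A$ is a root of
\[
\Phi_\bfi(Z)=\sum_{\bfm\in\Ncal}Q_{\bfm,\bfi}(P)\prod_j\bigl(t_j(Z+s_j)\bigr)^{m_j}.
\]
If some $\Phi_\bfi$ is nonzero, then estimating its coefficients place by place gives
\[
h(A)\le\tfrac d2\,h(1:X_0:Y_0)+O(\Lambda).
\]
But $d\,h(1:X_0:Y_0)=h(v_0^d:v_1^d:v_2^d)\le h(A)+O(\Lambda)$. Hence $h(A)=O(\Lambda)$, as required. We may therefore assume that $\Phi_\bfi=0$ for all $|\bfi|\le D$.

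\medskip\noindent
{\bf Step 3: a Wronskian.}
Because the $s_j$ are distinct, so are the polynomials
\[
\prod_j\Bigl(\frac{Z+s_j}{A+s_j}\Bigr)^{m_j}\qquad(\bfm\in\Ncal).
\]
Choose $z\in\Qbar$ at which they take distinct values $\lambda_\bfm$, and put $F=\sum_\Ncal\lambda_\bfm F_\bfm$. For $|\bfi|\le D$ we have
\[
L(P)^{|\bfi|}\,\partial_\bfi F(P)=v_0^{-dT}\Phi_\bfi(z)=0 .
\]
So $F$ has order greater than $D$ at $P$. Fix $\bfm_0\in\Ncal$. By \eqref{Identity},
\[
F=\sum_{\bfm\ne\bfm_0}(\lambda_\bfm-\lambda_{\bfm_0})F_\bfm
\]
is a nontrivial combination of $n-1$ linearly independent polynomials. These have a nonzero generalized Wronskian \cite[Proposition 6.3.10]{BG}
\[
G=\det\bigl(\partial_{\bfi_l}F_\bfm\bigr)_{1\le l<n,\ \bfm\neq\bfm_0},\qquad |\bfi_l|<l .
\]
It lies in $\ZZ[X,Y]$ and has size $O(d)$. Replacing one column by the derivatives of $F$ multiplies $G$ by a nonzero constant. Hence $G$ has order at least $D+1-M\ge d/7$ at $P$. By Lemma~\ref{Multiplicity}, either $h(X_0)=O(1)$ or $P$ lies on one of finitely many fixed curves. Both cases were settled at the start of the proof.
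\end{proof}

\subsection{The case of large height}

Put $\eps_1=1/(16C_0)$ and $C_1=14C_0$.

\begin{proposition}\label{Large}
If $d\ge C_0$, $h(A)\ge C_1d$ and $\Delta\ne0$, then \eqref{Line} has at most $\gcd(2,d)$ solutions with $x,y\in\Ucal_{\eps_1}(A)$.
\end{proposition}

\begin{proof}
Every $u\in\Ucal_{\eps_1}(A)$ has $h(u^d-A)\le2\eps_1h(A)$, so $u\neq0$. Let $(x,y)$ and $(x',y')$ be distinct solutions. In the relation $x-y-x'+y'=0$, group the terms according to the values of $x^d,y^d,x'^d,y'^d$. It becomes $\sum\gamma_ju_j=0$, where the $u_j\in\Ucal_{\eps_1}(A)$ have distinct $d$-th powers and each $\gamma_j$ is a sum of at most four roots of unity.

Suppose that some $\gamma_j$ is nonzero. Apply Theorem~\ref{Bounded} to the nonzero terms $v_j=\gamma_ju_j$, with $t_j=\gamma_j^d$ and $s_j=u_j^d-A$. This gives
\[
h(A)\le C_0\bigl(d+4d\log4+8\eps_1h(A)\bigr),
\]
so $h(A)<C_1d$, a contradiction.

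Thus every group sums to zero. There are either two groups of two terms or one group of four. Four complex numbers of equal modulus with sum zero form two pairs with sum zero. So in both cases $x$ cancels against another term of its own group. As $x\ne y$ and $x\neq x'$, we get $x=-y'$ and $x^d=y'^d$. Hence $d$ is even and $(x',y')$ is the opposite of $(x,y)$.
\end{proof}

\subsection{The case of bounded height}

Here we argue with sequences, and omit the index from the notation. We pass to subsequences freely, and always assume that $d$ has constant parity.

\begin{lemma}\label{Circles}
Fix $k$, and consider a sequence of tuples $(d,A,u_1,\dots,u_k)$ of algebraic numbers with
\[
d\to\infty,\qquad h(A)=O(d),\qquad h(u_j^d-A)=o(d).
\]
After replacing each tuple by a Galois conjugate and passing to a subsequence, each $u_j$ converges to some $u_j^*\in\CC$, and the following hold.
\begin{enumerate}
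\item If a polynomial with integer coefficients vanishes at $(u_1^*,\dots,u_k^*)$, then it vanishes at $(u_1,\dots,u_k)$ for all but finitely many terms.
\item If $u_i^d\ne u_j^d$, then $\bigl|\log|u_i^d-u_j^d|\bigr|\ll h(u_i^d-u_j^d)$.
\item We are in one of three cases.
\begin{itemize}
\item[(I)] All the $|u_j^*|$ are equal.
\item[(II)] Each $|u_j^*|$ is $0$ or $1$.
\item[(III)] Each $|u_j^*|$ is $r$ or $1$, where $0<r<1$. The $u_j$ with $|u_j^*|=r$ all have the same $d$-th power, and $h(A)\gg d$. If $d$ is odd, then $u_i^*\ne-u_j^*$ for all $i,j$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $h(u_j)=O(1)$. For each term of the sequence, form a list $\beta_1,\beta_2,\dots$. It starts with the differences $u_i^d-u_j^d$. It continues with the values at $(u_1,\dots,u_k)$ of all polynomials with integer coefficients, in a fixed order. By \eqref{Average}, some embedding $\sigma$ satisfies
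\[
\sum_{h(\beta_l)>0}2^{-l}\,\frac{\bigl|\log|\sigma\beta_l|\bigr|}{h(\beta_l)}\le2 .
\]
A nonzero number of height $0$ is a root of unity. So after applying $\sigma$, we have
\begin{equation}\label{Good}
\bigl|\log|\beta_l|\bigr|\le2^{l+1}h(\beta_l)\qquad\text{whenever }\beta_l\neq0 .
\end{equation}
This gives (2). A fixed polynomial in the $u_j$ has bounded height, so by \eqref{Good} its nonzero values are bounded away from $0$ and $\infty$. This gives (1) and the convergence along a subsequence.

We may assume that each equality $u_i^d=u_j^d$ holds always or never. In the latter case, (2) gives $|u_i^d-u_j^d|^{1/d}\to1$. Suppose that (I) fails, and let $\rho=\max|u_j^*|$. If $|u_i^*|<|u_j^*|=\rho$, then $|u_i^d-u_j^d|^{1/d}\to\rho$, so $\rho=1$. If $|u_i^*|$ and $|u_j^*|$ are both less than $1$, then $\limsup|u_i^d-u_j^d|^{1/d}<1$, so $u_i^d=u_j^d$. Thus the limits of modulus less than $1$ have a common modulus $r$.

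If $r=0$, we are in case (II). If $r>0$ and $|u_j^*|=r$, then \eqref{Good} gives $h(u_j)\gg1$. Hence $h(A)\ge dh(u_j)-o(d)\gg d$. Finally, if $d$ is odd and $u_i^*=-u_j^*$, then $u_i=-u_j$ by (1). It follows that $-2A=(u_i^d-A)+(u_j^d-A)$ has height $o(d)$, which is impossible when $r>0$.
\end{proof}

In case (III), call a pair $(x,y)$ \emph{inner} if $|x^*|=|y^*|=r$, \emph{outer} if $|x^*|=|y^*|=1$, and \emph{mixed} otherwise.

\begin{lemma}\label{Types}
In the situation of Lemma~\ref{Circles}, suppose that the $u_j$ include the coordinates of $n$ distinct solutions of \eqref{Line}, where $\Delta\ne0$ may vary along the sequence. Then $n\le2$ in case {\rm(I)}, $n\le4$ in case {\rm(II)}, and $n\le4\gcd(2,d)$ in case {\rm(III)}.

If $n>3\gcd(2,d)$ in case {\rm(III)}, then these solutions include an inner one, an outer one, and two mixed ones that are not opposite to each other.
\end{lemma}

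\begin{proof}
By Lemma~\ref{Circles}(1), the limit $\Delta^*$ is nonzero, and the limits of our solutions form a set $\Sigma_0$ of $n$ distinct solutions of $x-y=\Delta^*$. Two circles with different centers meet at most twice. So this equation has at most two solutions with prescribed $|x|$ and $|y|$, and at most one if either modulus is $0$. This settles (I) and (II).

In case (III), let $\Sigma$ be the set of all solutions with $|x|,|y|\in\{r,1\}$. It has at most two inner, two outer and four mixed elements. This proves both assertions for even $d$. Taking opposites is an involution $\iota$ of $\Sigma$ which preserves each of these three kinds. For odd $d$, the sets $\Sigma_0$ and $\iota\Sigma_0$ are disjoint by (III). So $\Sigma_0$ has at most one inner, one outer and two mixed elements, and no two of its elements are opposite.
\end{proof}

\subsection{The count}

\begin{theorem}\label{Count}
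There are absolute constants $\eps_0>0$ and $d_1$ such that for all $d\ge d_1$, $A\in\Qbar$ and $\Delta\in\Qbar^\times$, equation \eqref{Line} has at most $4\gcd(2,d)$ solutions with $x,y\in\Ucal_{\eps_0}(A)$.
\end{theorem}

\begin{proof}
If not, there is a sequence with $d\to\infty$ and $\eps\to0$ along which \eqref{Line} has $4\gcd(2,d)+1$ solutions in $\Ucal_\eps(A)$. Proposition~\ref{Large} gives $h(A)=O(d)$. So Lemma~\ref{Circles} applies to the coordinates of these solutions, and Lemma~\ref{Types} gives a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

Throughout this section, $\nu=e^{\pi i/3}$.

\subsection{Examples}\label{Examples}

\begin{lemma}\label{Cosets}
Let $\alpha,\beta,\delta\in\CC^\times$ with $|\alpha|\ne|\beta|$. If $x-y=\delta$ has $n$ solutions with $x,y\in\mu_d\alpha\cup\mu_d\beta$, then $N(d)\ge n$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $\lambda^{d-1}(\alpha^d-\beta^d)=\delta$, and put $a=\lambda\alpha$ and $b=\lambda\beta$. Then $a^d-b^d=\lambda\delta\neq0$. For each solution $(x,y)$, the parameter $c=\lambda x-a^d$ satisfies $f_c(a)=\lambda x$ and $f_c(b)=\lambda y$. So $f_c$ maps the finite set $\mu_da\cup\mu_db$ into itself.
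\end{proof}

Note that for even $d$, the solutions in Lemma~\ref{Cosets} are stable under taking opposites.

\begin{proposition}\label{Lower}
For $d\ge9$, the number $N(d)$ is at least the value stated in Theorem~\ref{Main}.
\end{proposition}

\begin{proof}
For $\xi\in\mu_d$, let $\alpha=1+\xi$, $\beta=1+\xi^3$ and $\delta=\xi-\xi^{-1}$. For $w=1,\xi^2,\xi^{-2}$, the pair $(\xi+w,\xi^{-1}+w)$ is a solution of $x-y=\delta$, equal respectively to
\[
(\alpha,\ \xi^{-1}\alpha),\qquad(\xi\alpha,\ \xi^{-1}\beta),\qquad(\xi^{-2}\beta,\ \xi^{-2}\alpha).
\]
Taking opposites replaces $w$ by $-w-\xi-\xi^{-1}$. We use three choices of $\xi$, and in each of them $|\alpha|>|\beta|>0$.

\smallskip
(a) Take $\xi=e^{2\pi i/d}$. The three values of $w$ have positive real part, and the three opposite values have negative real part. Hence $N(d)\ge3\gcd(2,d)$.

(b) If $8\mid d$, take $\xi=e^{2\pi i/8}$. Then $w=-1$ gives the further solution $(\xi\beta,-\beta)$. The eight numbers $w$ and $-w-\sqrt2$, for $w\in\mu_4$, are distinct. Hence $N(d)\geq8$.

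(c) If $9\mid d$, take $\xi=e^{2\pi i/9}$, so that $\beta=-\xi^6$. Put $\kappa=\xi+\xi^{-1}$. Then $w=-\kappa$ gives the further solution $(-\xi^{-1},-\xi)$. The numbers $1,\xi^{\pm2},-\kappa$ and the opposite values $-1-\kappa,-\xi^{\pm2}-\kappa,0$ are all distinct. Hence $N(d)\ge4\gcd(2,d)$.

\smallskip
(d) If $30\mid d$, let $\xi=e^{2\pi i/10}$ and $k=3$. If $12\mid d$, let $\xi=e^{2\pi i/12}$ and $k=5$. In both cases $(\xi-1)(\xi^k-1)=-\xi^{(k+1)/2}$; call this root of unity $\eta^{-1}$. Now take $\alpha=\delta=1$ and $\beta=\xi-1$, so that $|\beta|<1$. The pairs
\[
(\nu,\ \nu^2),\qquad(\xi,\ \beta),\qquad(\xi^{-1},\ -\xi^{-1}\beta),\qquad(\eta\xi^k\beta,\ \eta\beta)
\]
and their opposites are eight distinct solutions. Hence $N(d)\ge8$.

\smallskip
(e) If $d\equiv1\pmod6$, take $a=0$ and $b^{d-1}=-1$. Let $c=bX$ with $X\in\{0,1,\nu,\bar\nu\}$. For $Z\in\mu_6\cup\{0\}$ we have $f_c(bZ)=b(X-Z)$. Since $X$ and $X-1$ lie in $\mu_6\cup\{0\}$, both $a$ and $b$ are periodic. Hence $N(d)\ge4$.
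\end{proof}

\subsection{Two lemmas on roots of unity}

Put $m=\operatorname{lcm}(2,d)$.

\begin{lemma}\label{Triangle}
Let $\zeta,\zeta'\in\mu_d\smallsetminus\{1\}$. Suppose that $X\in(1-\zeta)^{-1}\mu_m$ and $Y\in(1-\zeta')^{-1}\mu_m$ are nonreal, with $X-Y=1$ and $|X|\ne|Y|$. Then $d$ is divisible by $8$, $9$, $12$ or $30$.
\end{lemma}

\begin{proof}
Consider the triangle with vertices $0,1,X$. Let $\alpha,\beta,\phi$ be the angles opposite its sides of length $|X|,|Y|,1$. Write $\zeta=e^{2i\theta}$ and $\zeta'=e^{2i\theta'}$ with $0<\theta,\theta'<\pi$. The law of sines gives
\[
\sin\phi=2\sin\alpha\sin\theta=2\sin\beta\sin\theta'.
\]
The arguments of $X$ and $Y$ lie in $\frac\pi2+\frac\pi d\ZZ$. So in the group $\QQ\pi/\ZZ\pi$, the orders of $\alpha,\beta$ divide $m$, and the orders of $\phi,\theta,\theta'$ divide $d$. In this group $\phi\equiv-\alpha-\beta$, the angles $\alpha,\beta,\phi$ are nonzero, and $\alpha\not\equiv\beta$.

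For this paragraph, replace $\alpha,\theta,\phi$ by their supplements if necessary, so that they lie in $(0,\pi/2]$. Apply Theorem~\ref{Crosby} to
\[
P=\tfrac\pi2-\phi,\qquad Q=\alpha+\theta,\qquad R=\pi-\alpha+\theta .
\]
In case (1), we must have $\alpha+\theta=\pi/2$, so $\sin\phi=\sin2\alpha$. In case (2), one of $Q+R=\pi+2\theta$ and $Q-R=2\alpha-\pi$ is $\pm2\pi/3$ modulo $2\pi$. Then either $\alpha=\pi/6$, or $\theta=\pi/6$ and $\alpha=\phi$. In case (3), we have $15\mid m$, and $\phi\in\{\pi/6,\pi/10,3\pi/10\}$ has even order. So $30\mid d$ in that case, and we are done.

Return to the original angles. The remaining possibilities are $2\alpha\equiv\pm\phi$, or $\alpha\equiv\pm\pi/6$, or $\alpha\equiv\pm\phi$ with $\theta\equiv\pm\pi/6$. Since $\alpha\not\equiv\beta$ and $\beta\not\equiv0$, they become
\[
\text{(A) }\beta\equiv-3\alpha,\qquad\text{(B) }\alpha\equiv\pm\tfrac\pi6,\qquad\text{(C) }\beta\equiv-2\alpha\text{ and }6\mid d .
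\]
Likewise, we may assume that one of the conditions (A$'$), (B$'$), (C$'$), obtained by exchanging $\alpha$ and $\beta$, holds. Up to symmetry there are six combinations.
\begin{itemize}
\item (A, A$'$): $8\alpha\equiv0$ and $4\alpha\equiv\alpha-\beta\not\equiv0$, so $8\mid d$.
\item (A, B$'$): $3\alpha$ has order $6$, so $\alpha$ has order $18$ and $9\mid d$.
\item (A, C$'$): $\alpha$ has order $5$ and $6\mid d$, so $30\mid d$.
\item (B, C$'$): $2\beta$ has order $6$, so $\beta$ has order $12$ and $12\mid d$.
\item (B, B$'$) and (C, C$'$): $\alpha\equiv\pm\beta$, which is impossible.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{Obtuse}
Let $(w,\zeta,\xi)$ run through a sequence of triples of roots of unity, and put $\gamma=w-1+\zeta$. Suppose that every term satisfies $|\gamma|\ne1$ and
\begin{equation}\label{Relation}
\xi\gamma-\bar\xi\zeta\bar\gamma=1-\zeta .
\end{equation}
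Suppose also that for each $\delta>0$, the proportion of Galois conjugates of $\gamma$ of modulus at most $1-\delta$ tends to $0$. Then $(w,\zeta)$ is constant along a subsequence.
\end{lemma}

\begin{proof}
Pass to a subsequence along which each character of $(S^1)^3$ either is eventually constant or takes values of order tending to infinity. The characters of the first kind form a saturated subgroup. Setting them equal to their eventual values defines a torsion translate $Z$ of a connected subtorus, which contains almost all terms of the sequence.

Let $F$ be the cyclotomic field generated by these eventual values. The Galois orbits of our triples over $F$ lie in $Z$. They equidistribute in $Z$ by Weyl's criterion, because the normalized trace to $F$ of a root of unity tends to $0$ as its order grows. These orbits contain at least the fraction $1/[F:\QQ]$ of all conjugates. Hence \eqref{Relation} holds on $Z$, and $|\gamma|\ge1$ on $Z$.

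Suppose that $(w,\zeta)$ is not constant on $Z$. Its image is not all of $(S^1)^2$, since $\gamma=0$ at $(\nu,\bar\nu)$. So the image is a circle $(w_0t^p,\zeta_0t^q)$, $|t|=1$, with $p,q$ coprime. Label the monomials $w,-1,\zeta$ as $\omega_1,\omega_2,\omega_3$ so that their exponents satisfy $n_1\le n_2\le n_3$. On the circle,
\[
|\gamma|^2-1=\frac{(\omega_1+\omega_2)(\omega_2+\omega_3)(\omega_1+\omega_3)}{\omega_1\omega_2\omega_3}
\]
is nonnegative and not identically zero, so its zeros have even order. Each of the $n_3-n_1$ simple zeros of $\omega_1+\omega_3$ is therefore a zero of another factor. The vanishing of two given factors determines $(w,\zeta)$, and hence $t$. So $n_3-n_1\le2$.

If $n_3-n_1=1$, we may assume by symmetry that $\omega_2/\omega_1$ is constant. This constant is not $-1$, so at the zero of $\omega_1+\omega_3$ we have $\omega_2=-\omega_3=\omega_1$. Thus $\omega_1=\omega_2$ identically. If $n_3-n_1=2$, then $2n_2=n_1+n_3$ by coprimality. So $\omega_2^2/(\omega_1\omega_3)$ is constant, and evaluating it at a zero of $\omega_1+\omega_3$ gives $-1$. Hence one of the following holds on $Z$:
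\begin{equation}\label{Six}
w=-1,\quad \zeta=-1,\quad w=\zeta,\qquad w^2=\zeta,\quad\zeta^2=w,\quad w\zeta=-1 .
\end{equation}

Now choose a one-parameter family in $Z$ on which $(w,\zeta)$ is nonconstant and $w,\zeta,\xi$ are roots of unity times powers of a variable $\tau$. As $\tau$ ranges over $\CC^\times$, the pair $(w,\zeta)$ covers one of the curves \eqref{Six}. Moreover, \eqref{Relation} persists when $\bar w,\bar\zeta,\bar\xi$ are replaced by $w^{-1},\zeta^{-1},\xi^{-1}$. Choose $\tau$ so that $w+\zeta=1$, that is, $\gamma=0$. Then \eqref{Relation} becomes
\[
\xi w^2=w\zeta-1 .
\]
At any finite place where $w$ and $\zeta$ are units, $\tau$ is a unit, and therefore so is $w\zeta-1$. On the first three curves in \eqref{Six}, the pair $(w,\zeta)$ is $(-1,2)$, $(2,-1)$ or $(\frac12,\frac12)$, and $w\zeta-1$ is $-3$ or $-\frac34$. This gives a contradiction at $3$. On the last three, $w$ and $\zeta$ are algebraic units, while $w\zeta-1$ equals $-2w^2$, $-2\zeta^2$ or $-2$. This gives a contradiction at $2$.
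\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{Main}]
The lower bounds are Proposition~\ref{Lower}. For the upper bounds, we may assume that all numbers involved are algebraic. Indeed, given distinct $c_1,\dots,c_n\in S_{a,b}$, the $\QQ$-algebra generated by $a$, $b$, the $c_i$, $(a^d-b^d)^{-1}$ and the $(c_i-c_j)^{-1}$ admits a homomorphism to $\Qbar$. Such a homomorphism preserves preperiodicity.

Put $A=a^d$ and $\Delta=a^d-b^d$. Distinct $c\in S_{a,b}$ give distinct solutions $(x,y)=(f_c(a),f_c(b))$ of \eqref{Line}. By Lemma~\ref{Orbit} with $\eps=0$, every preperiodic point $u$ of such an $f_c$ satisfies
\begin{equation}\label{Small}
h(u^d-A)\le6(1+h(a)),\qquad\text{that is,}\quad u\in\Ucal_{6/d}(A).
\end{equation}
Theorem~\ref{Count} now gives $N(d)\le4\gcd(2,d)$ for large $d$.

It remains to consider a sequence with $d\to\infty$ along which $S_{a,b}$ has at least $n=3\gcd(2,d)+1$ elements. We must show that some term has $d\equiv1\pmod6$ or $d$ divisible by $8$, $9$, $12$ or $30$. Proposition~\ref{Large} gives $h(a)=O(1)$, so the heights in \eqref{Small} are bounded. Apply Lemma~\ref{Circles} to the points $x,y,f_c(x),f_c(y)$ attached to $n$ of the parameters. By Lemma~\ref{Types}, case (I) cannot occur. Below, capital letters denote division by $\Delta$, so that $X=x/\Delta$ and $X-Y=1$.

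\medskip\noindent
{\bf Case (II).}
By Lemma~\ref{Types}, $d$ is odd and $n=4$. In the limit, one solution has $x=0$, one has $y=0$, and two have $|x|=|y|=1$. So $|\Delta^*|=1$, and the four values of $X$ tend to $0,1,\nu,\bar\nu$. By Lemma~\ref{Circles}(1), they are eventually equal to these numbers. For the parameter $c=\Delta X-A$, we have
\[
f_c(\Delta Z)/\Delta=\lambda Z^d+X-B,\qquad\text{where }\lambda=\Delta^{d-1},\quad B=A/\Delta .
\]
Both $\Delta$ and $0$ are among our points, so Lemma~\ref{Circles}(2) shows that $|\lambda|$ is bounded away from $0$ and $\infty$. The sequence $B$ converges, since $-A=f_c(0)$ for the parameter with $X=0$.

Pass to a subsequence on which $\lambda$ converges and $d$ is constant modulo $6$. From now on, let $\lambda\ne0$ and $B$ denote the limits. For each $X\in\{0,1,\nu,\bar\nu\}$, the numbers
\begin{equation}\label{Images}
\lambda X^d+X-B\qquad\text{and}\qquad\lambda(X-1)^d+X-B
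\end{equation}
have modulus $0$ or $1$. Taking $X=0$ and $X=1$, this applies to $B$, $1-B$, $\lambda+B$ and $\lambda+1-B$. So $B\in\{0,1,\nu,\bar\nu\}$. If $B$ is $0$ or $1$, then $\lambda\in\{-1,\nu^2,\bar\nu^2\}$. If $B$ is $\nu$ or $\bar\nu$, then $\lambda=-1$. In all cases $|\lambda|=1$ and $\operatorname{Re}\lambda\le-\frac12$.

Subtracting the numbers \eqref{Images} for $X=\bar\nu$ from those for $X=\nu$, crosswise, gives
\[
|2\lambda\nu^d+i\sqrt3|\le2,\qquad|-2\lambda\bar\nu^d+i\sqrt3|\le2 .
\]
If $d\equiv3\pmod6$, the squares of the left sides add up to $14$, which is impossible. If $d\equiv5\pmod6$, the first left side equals $|2\lambda+i\sqrt3\,\nu|$. This is at least $\frac52$, as one sees from the real part. Hence $d\equiv1\pmod6$.

\medskip\noindent
{\bf Case (III).}
Lemma~\ref{Types} provides an inner solution $(x_0,y_0)$, an outer solution $(x_3,y_3)$, and two mixed solutions that are not opposite. Let $u_1,u_2$ be the coordinates of the mixed solutions whose limits have modulus $1$. Passing to opposites if necessary, we obtain distinct solutions $(x_1,y_1)$ and $(x_2,y_2)$ of \eqref{Line} with $x_j\in\mu_mx_0$ and $y_j=\pm u_j$.

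The limits $X_1^*$ and $X_2^*$ are the two intersection points of a circle about $0$ with a circle about $1$. So they are complex conjugates, and so are $Y_1^*$ and $Y_2^*$. For $j=0,3$ we have $|X_j^*|=|Y_j^*|$, and so $Y_j^*=-\overline{X_j^*}$. Therefore the relations
\begin{equation}\label{Products}
x_1x_2=-x_0y_0,\qquad y_1y_2=-x_3y_3
\end{equation}
hold in the limit. By Lemma~\ref{Circles}(1), we may assume that they hold exactly.

Write $y_0=\zeta x_0$ and $x_1=wx_0$, with $\zeta\in\mu_d$ and $w\in\mu_m$. Put $\gamma=w-1+\zeta$. Then
\[
X_0=\frac1{1-\zeta},\qquad X_1=\frac w{1-\zeta},\qquad Y_1=\frac\gamma{1-\zeta},\qquad|\gamma|\to\frac1r>1 .
\]
Since $Y_0=-\overline{X_0}$, the first relation in \eqref{Products} gives $X_2=\overline{X_1}$. Hence $Y_2=\overline{Y_1}$, and $X_1,Y_1$ are nonreal.

Write $s(u)=u^d-A$. The $d$-th power of the second relation in \eqref{Products} says that $A$ is a root of one of the polynomials
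\[
(Z+s(x_3))(Z+s(y_3))\pm(Z+s(u_1))(Z+s(u_2)).
\]
Their coefficients have bounded height, while $h(A)\to\infty$. So this polynomial is eventually zero, which means that $\{x_3^d,y_3^d\}=\{u_1^d,u_2^d\}$. We may assume that the indices $1,2$ were chosen so that $x_3^d=u_1^d$ and $y_3^d=u_2^d$. Then $X_3=\xi Y_1$ with $\xi\in\mu_m$, and \eqref{Products} gives $Y_3=-\bar\xi\,\overline{Y_1}$. Multiplying $X_3-Y_3=1$ by $1-\zeta$ yields \eqref{Relation}.

\medskip
{\bf Claim:} $u_1^d=u_2^d$ for all but finitely many terms.

\medskip
Suppose not, and pass to a subsequence on which $u_1^d\neq u_2^d$. Put $\gamma_j=u_j/x_0$, so that $\gamma_1=\pm\gamma$ and $\gamma_2=\pm\zeta\bar\gamma$. The number
\[
\kappa=\frac{u_1^d-u_2^d}{u_1^d-x_0^d}=\frac{\gamma_1^d-\gamma_2^d}{\gamma_1^d-1}
\]
is different from $0$ and $1$, and has bounded height by \eqref{Small}. Every embedding $\sigma$ of $\QQ(w,\zeta)$ satisfies $|\sigma\gamma_1|=|\sigma\gamma_2|=|\sigma\gamma|$. If $|\sigma\gamma|\le1-\delta$, then $|\sigma\kappa|\le4(1-\delta)^d$ for large $d$. By \eqref{Average}, the proportion of such $\sigma$ tends to $0$.

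By Lemma~\ref{Obtuse}, we may therefore assume that $w$ and $\zeta$ are constant, and then that $\gamma_1$ and $\gamma_2$ are constant. By Northcott's theorem, we may assume the same of $\kappa$. But then
\[
(\kappa-1)\gamma_1^d+\gamma_2^d=\kappa
\]
for infinitely many $d$, with $|\gamma_1|>1$. This contradicts the finiteness theorem for unit equations, and proves the claim.

\medskip
By the claim, $y_3=\zeta'x_3$ with $\zeta'\in\mu_d$. Hence $Y_1=\bar\xi X_3=\bar\xi/(1-\zeta')$. Lemma~\ref{Triangle}, applied to $X_1$ and $Y_1$, shows that $d$ is divisible by $8$, $9$, $12$ or $30$.
\end{proof}

\subsection{Height bounds}\label{HeightBounds}

For $a,c\in\Qbar$, put $h_a(c)=\hhat_c(a^d+c)$. This is the height attached to the generalized Mandelbrot set of $a$ in \cite{BD}. It is shown there that if $a^d\neq b^d$, then $h_a+h_b$ exceeds some positive constant, depending on $a$, $b$ and $d$, outside a finite set. In large degree, both the constant and the size of this set can be taken uniform.

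\begin{theorem}\label{Bis}
There are absolute constants $\eps>0$ and $C$ such that the following hold whenever $d\ge C$ and $a^d\neq b^d$.
\begin{enumerate}
\item If $a,b\in\Qbar$, then at most $4\gcd(2,d)$ numbers $c\in\Qbar$ satisfy
\[
h_a(c)+h_b(c)\le\eps\,\bigl(1+\max\{h(a),h(b)\}\bigr).
\]
\item If $a,b\in\CC$ and $|S_{a,b}|>\gcd(2,d)$, then $a$ and $b$ are algebraic numbers of height at most $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), assume that $h(a)\ge h(b)$, and take $\eps=\min\{1,\eps_0/2\}$. For large $d$, Lemma~\ref{Orbit} puts $f_c(a)$ and $f_c(b)$ in $\Ucal_{\eps_0}(a^d)$. Now apply Theorem~\ref{Count}.

For (2), if $a$ and $b$ are algebraic, then \eqref{Small} and Proposition~\ref{Large} give $h(a)<C_1$. If $a$ is transcendental, then by Chevalley's theorem the specialization in the proof of Theorem~\ref{Main} can send $a$ to any algebraic number outside a finite set. This contradicts the bound just obtained. The same argument applies to $b$.
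\end{proof}

\subsection{Remark: the quadratic family}\label{Quadratic}

We check that $N(2)\ge9$. Put $z=(2n+1)/4$ and $c=(3-8k)/16$. In the coordinate $n$, the map $z^2+c$ becomes
\[
n\mapsto\tfrac12n(n+1)-k,
\]
and the points $1/4$ and $3/4$ become $0$ and $1$. Let $\theta$ be either root of $\theta^2=\theta+4$, and let $\tau$ be either root of $\tau^2=\tau-2$. The orbits of $0$ and $1$ are as follows.
\[
\begin{array}{c|l}
k&\text{orbits}\\\hline
0&0\mapsto0;\quad1\mapsto1\\
1&1\mapsto0\mapsto-1\mapsto-1\\
2&0\mapsto-2\mapsto-1\mapsto-2;\quad1\mapsto-1\\
3&0\mapsto-3\mapsto0;\quad1\mapsto-2\mapsto-2\\
4&0\mapsto-4\mapsto2\mapsto-1\mapsto-4;\quad1\mapsto-3\mapsto-1\\
2+\theta&1\mapsto-1-\theta\mapsto0\mapsto-2-\theta\mapsto1+\theta\mapsto1+\theta\\
1+\tau&0\mapsto-1-\tau\mapsto-2\mapsto-\tau\mapsto-2-\tau\mapsto\tau-1\mapsto-2-\tau;\\
&1\mapsto-\tau
\end{array}
\]
This gives $5+2+2=9$ elements of $S_{1/4,\,3/4}$.

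\section{A variant of Theorem~\ref{Main}}

\begin{proof}[Proof of Theorem~\ref{Dynamical}]
By specialization, as before, we may assume that $c_1$ and $c_2$ are algebraic. Suppose that $h(c_1)\ge h(c_2)$, and put $A=-c_1$ and $\Delta=c_1-c_2$. By \eqref{Canonical}, every preperiodic point of either map has height at most $\eta=(h(A)+\log2)/(d-1)$.

Let $z$ be preperiodic for both maps, and put $x=f_{c_1}(z)$ and $y=f_{c_2}(z)$. Then $x-y=\Delta$, and the numbers
\[
x^d-A=f_{c_1}(x),\qquad y^d-A=f_{c_2}(y)+x-y
\]
have height at most $3\eta+\log3$. So $x,y\in\Ucal_{\eps_0}(A)$ once $d$ exceeds an absolute constant. By Theorem~\ref{Count}, there are at most $4\gcd(2,d)$ such pairs $(x,y)$. Each arises from at most $d$ points $z$, which proves the bound.

Now suppose that $d$ is divisible by $8$, $9$, $12$ or $30$. Parts (b)--(d) of the proof of Proposition~\ref{Lower} give $4\gcd(2,d)$ solutions of $x-y=\delta$ in $\mu_d\alpha\cup\mu_d\beta$. The numbers $\alpha,\beta,\delta$ and these solutions are taken from a finite list independent of $d$. Relabel so that $|\alpha|<|\beta|$. Pick two distinct solutions $(x_1,y_1)$ and $(x_2,y_2)$, choose $\lambda$ with $\lambda^{d-1}(\alpha^d-\beta^d)=x_1-x_2$, and set
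\[
c_1=\lambda x_1-(\lambda\alpha)^d,\qquad c_2=\lambda y_1-(\lambda\alpha)^d .
\]
Then $f_{c_1}$ sends $\lambda\alpha,\lambda\beta$ to $\lambda x_1,\lambda x_2$, and $f_{c_2}$ sends them to $\lambda y_1,\lambda y_2$. So both maps preserve the finite set $\lambda(\mu_d\alpha\cup\mu_d\beta)$.

For each solution $(x,y)$, every root of
\[
z^d=\lambda x-c_1=\lambda\,(x-x_1+\lambda^{d-1}\alpha^d)
\]
is sent to $\lambda x$ by $f_{c_1}$ and to $\lambda y$ by $f_{c_2}$. It is therefore preperiodic for both maps. The quantity $\lambda^{d-1}\alpha^d=(x_1-x_2)\alpha^d/(\alpha^d-\beta^d)$ is nonzero and tends to $0$ as $d\to\infty$. So for large $d$ the right side is nonzero, and each solution contributes $d$ distinct points.
\end{proof}

\end{document}
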